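\documentclass[pra,twocolumn,noshowpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Time-optimal spin squeezing in internal bosonic Josephson junctions via echoed shortcuts to adiabaticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the spin-squeezed ground state of an internal bosonic Josephson junction can be prepared from a coherent spin state by varying the interaction strength at a fixed Rabi frequency $\Omega$. For $N$ atoms and durations $\Omega t_f\propto N^{-1/3}$, shortcuts to adiabaticity (STA) accumulate a quartic phase error that no small correction of the pulse, such as that of enhanced STA, can remove. A single echo cancels this error together with the leading control-amplitude error. With repeated echoes and no cap on the interaction strength, we construct protocols whose infidelity at fixed duration is exponentially small in $N$, for every even $N$ and every target ground state. We also find the quantum speed limit, including its prefactor. For large $N$ and small infidelity $\epsilon$, with $\ln(1/\epsilon)\ll N^{1/5}$, the minimal duration is $\Omega t_f\simeq(1-\xi)\sqrt{2\ln(1/\epsilon)/N}$, where $\xi^2$ is the number squeezing of the target. An explicit protocol attains this limit. All results are derived analytically for the full two-mode Hamiltonian.
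\end{abstract}

\maketitle

\section{Introduction}

Entangled states are useful only if they can be prepared faster than they decohere, and with tolerance to calibration errors. Spin-squeezed states~\cite{KU,Wineland} are a prominent example, since they improve atom interferometers beyond the standard quantum limit~\cite{Pezze}. They have been produced in internal bosonic Josephson junctions (BJJs), which are condensates with two Rabi-coupled hyperfine states~\cite{Gross,Riedel,Muessel}. The ground states of a repulsive BJJ are natural targets. They are stationary and, for even atom number $N$, maximally squeezed for their mean spin length~\cite{SM}.

Shortcuts to adiabaticity (STA) to these states were designed in a harmonic approximation~\cite{JuliaDiaz,Yuste}. Odelli, Stojanovi\'c, and Ruschhaupt~\cite{OSR} corrected the STA interaction pulse with the perturbative enhanced-STA (eSTA) method~\cite{Whitty}. They found numerically, for $N=10$ and $100$, that both fidelity and robustness improve. They later treated a time-dependent Rabi coupling in the same way~\cite{ORS}. Other approaches use numerical optimal control~\cite{Pichler}, optimized twisting and rotation pulses~\cite{Carrasco22}, rapid adiabatic passage~\cite{Carrasco24}, or additional counterdiabatic terms~\cite{Opatrny}. To our knowledge, the shortest possible preparation time in the setting of Ref.~\cite{OSR} has not been determined.

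In this paper we determine that time and give protocols that reach it. Let $T=\Omega t_f$ be the duration in units of the inverse Rabi frequency and $F$ the target-state fidelity. We obtain three results.

(i) For $T\propto N^{-1/3}$, the fidelity of STA and of all its small corrections stays bounded away from one as $N\to\infty$. A pulse of comparable amplitude with a single echo has $F\to1$. It also widens the tolerance to relative amplitude errors from $N^{-1/3}$ to $N^{-1/6}$.

(ii) For every even $N$, every target, and every $T\le2\pi$, a smooth interaction pulse achieves $1-F\le4\exp[-(N/2)\sin^2(T/4)]$.

(iii) The minimal duration for infidelity $\epsilon$ is asymptotically $(1-\xi)\sqrt{2\ln(1/\epsilon)/N}$, where $\xi^2$ is the number squeezing of the target.

Results (ii) and (iii) place no cap on the interaction strength. They require much stronger and faster modulation than the pulses of Ref.~\cite{OSR}.

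Section~\ref{sec:system} introduces the model and the properties of its ground states that we need. Section~\ref{sec:schemes} analyzes STA at short times and constructs the echo schemes. Section~\ref{sec:results} derives the fidelity bound, the speed limit, and the stability properties, and compares them with earlier work. We conclude in Sec.~\ref{sec:summary}.

\section{System and spin-squeezed states}\label{sec:system}

\subsection{Internal BJJs and the control task}

We set $\hbar=1$ and take $N$ even, so that the collective spin $j=N/2$ is an integer. As in Ref.~\cite{OSR}, the Hamiltonian is
\begin{equation}\label{H}
H(t)=U(t)J_z^2-\Omega J_x ,
\end{equation}
with constant $\Omega>0$ and control function $\Lambda(t)=NU(t)/\Omega$. The Rabi time is $t_R=2\pi/\Omega$. The system starts in the ground state for $\Lambda=0$, a coherent spin state. The target is the ground state for a given $\Lambda_f>0$, and $F$ is the squared overlap with it at $t=t_f$.

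Because $m^2$ is an integer that changes parity between neighboring eigenvalues $m$ of $J_z$,
\begin{equation}\label{echo}
e^{i\pi J_z^2}J_xe^{-i\pi J_z^2}=-J_x .
\end{equation}
A twisting pulse of area $\pi$ therefore reverses the sign of the Rabi term. We call this reversal an echo. It needs no control beyond $U(t)$, although in practice a $\pi$ phase jump of the Rabi field is the simpler way to produce it.

\subsection{Ground states in Fock space}

In the eigenbasis of $J_z$, the operator $K=2J_x$ acts on amplitudes $c_m$ as
\begin{align}
(Kc)_m&=\beta_mc_{m+1}+\beta_{m-1}c_{m-1},\nonumber\\
\beta_m&=\sqrt{(j+\tfrac12)^2-(m+\tfrac12)^2}.
\end{align}
We write $y=m/\sqrt j$. Constants $C$ and those implied by $O(\cdot)$ may depend on fixed parameters such as $\Lambda$, but not on $N$, $m$, or time. Uniformly in $m$,
\begin{equation}\label{beta}
\beta_m=j+\frac12-\frac{(m+\frac12)^2}{2j}+O\Big(\frac{1+y^4}{j}\Big),
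\end{equation}
and also $\beta_m=j+O(1+y^2)$.

By the Perron--Frobenius theorem, the ground state $c^\Lambda$ is positive and even in $m$. The distribution $(c^0_m)^2$ is binomial. For a positive even vector $c$, put $V^c_n=(Kc)_n/c_n$. For a ground state, $V^c_n=\Lambda n^2/j+\text{const}$. Any two such vectors satisfy the telescoping identity
\begin{equation}\label{wronskian}
\beta_m(c_md_{m+1}-c_{m+1}d_m)=\sum_{n>m}(V^c_n-V^d_n)c_nd_n ,
\end{equation}
and the same sum taken over all $n$ vanishes.

First take $c=c^\Lambda$ and $d=c^{\Lambda'}$ with $\Lambda>\Lambda'\ge0$, so that $V^c_n-V^d_n$ increases with $|n|$. For $m\ge0$ the right side of Eq.~\eqref{wronskian} is nonnegative. Indeed, either all its terms are nonnegative, or all terms with $|n|\le m$ are negative and it equals $-1/2$ times their sum. Hence
\begin{equation}\label{mono}
c^\Lambda_m/c^{\Lambda'}_m\ \text{ is nonincreasing in }|m| .
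\end{equation}
Taking $\Lambda'=0$ shows that $c^\Lambda_m$ itself is nonincreasing in $|m|$. It also follows that the tail weight $Q_\Lambda(R)=\sum_{|m|>R}(c^\Lambda_m)^2$ is nonincreasing in $\Lambda$.

Next fix $\Lambda$, and take $c=c^\Lambda$ and $d_n=e^{-\omega n^2/2j}$ with $\omega=\sqrt{1+\Lambda}$. Equation~\eqref{beta} gives, uniformly for $|m|\le j$,
\begin{equation}
V^d_m=2j+1-\omega+\Lambda m^2/j+O[(1+y^4)/j].
\end{equation}
Thus $V^c_m-V^d_m=\gamma+O[(1+y^4)/j]$ for some constant $\gamma$. Since the full sum vanishes, $|\gamma|$ is at most $C/j$ times the mean of $1+y^4$ with weights $c_md_m$. As $c$ is nonincreasing in $|m|$, this mean is at most the one with weights $d_m$, which is bounded. So $\gamma=O(1/j)$.

Now divide Eq.~\eqref{wronskian} by $\beta_mc_md_{m+1}$, and use $c_n\le c_m$ and $d_n/d_{m+1}\le e^{-(n-m-1)^2/2j}$. For $0\le m\le M\equiv\lfloor j^{2/3}\rfloor$ we obtain
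\begin{equation}\label{ratio}
\ln\frac{c_{m+1}}{c_m}=-\frac{\omega(m+\frac12)}{j}+O\big[(1+y)^4j^{-3/2}\big].
\end{equation}
Summation gives, for $|m|\le M$,
\begin{equation}\label{gauss}
c_m=c_0\exp\big\{-\omega y^2/2+O[(1+|y|)^5/j]\big\}.
\end{equation}
By monotonicity, the amplitudes beyond $M$ are $O(e^{-j^{1/3}/3})$. Consequently $c^\Lambda$ is within $O(1/j)$ in norm of $(\omega/\pi j)^{1/4}e^{-\omega y^2/2}$, and
\begin{equation}\label{tail}
\ln Q_\Lambda(R)\sim-\omega R^2/j\qquad(\sqrt j\ll R\ll M).
\end{equation}

\subsection{Squeezing parameters}

The number-squeezing and coherent spin-squeezing parameters are $\xi_N^2=4\Delta J_z^2/N$ and $\xi_S^2=N\Delta J_z^2/\langle J_x\rangle^2$. By Eq.~\eqref{gauss}, both tend to $\xi^2$ in the target state as $N\to\infty$ at fixed $\Lambda_f$, where
\begin{equation}
\xi=(1+\Lambda_f)^{-1/4}.
\end{equation}
For the value $\Lambda_f=50$ used in Ref.~\cite{OSR}, $\xi\approx0.374$.

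\section{Application of echoes to STA}\label{sec:schemes}

\subsection{Review of the STA scheme and its quartic error}\label{sec:sta}

Let $s=t/t_f$, and let primes denote $d/ds$. The STA scheme~\cite{JuliaDiaz} chooses a positive width $b(s)$ with $b(0)=1$, $b(1)=\xi$, and $b'=b''=0$ at both ends. Its control function is
\begin{equation}\label{STA}
\Lambda_0=b^{-4}-1-\frac{b''}{T^2b}.
\end{equation}
The eSTA scheme adds a polynomial correction to $\Lambda_0$~\cite{OSR}.

We treat a class of controls that contains Eq.~\eqref{STA} and allows echoes. Let the Rabi term carry a fixed, piecewise constant sign $\sigma(s)=\pm1$, and let
\begin{equation}\label{class}
T=\tau j^{-1/3},\qquad \Lambda=k_N(s)/T^2 .
\end{equation}
Here $\tau>0$ is fixed, and $k_N$ converges uniformly to a piecewise continuous function $k$ as $N\to\infty$. Define $b$ and $p$ by
\begin{equation}\label{bp}
b'=\sigma p,\quad p'=-kb,\quad b(0)=1,\quad p(0)=0,
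\end{equation}
and assume $b>0$ on $[0,1]$. For STA, $\sigma=1$ and $k=-b''/b$. Any correction that is small compared with the STA pulse, as the eSTA expansion presupposes, leaves $k$ unchanged.

Let $b_N$ and $p_N$ solve Eq.~\eqref{bp} with $k_N$ in place of $k$. We claim that, up to a global phase and an error $O(j^{-1/3})$ in norm,
\begin{equation}\label{wkb}
c_m(s)=\frac{e^{-u^2/2+i\chi u^2+iqu^4}}{(\pi j)^{1/4}b_N^{1/2}},\qquad u=\frac{y}{b_N},
\end{equation}
where
\begin{equation}\label{chiq}
\chi=\frac{b_Np_N}{2T},\qquad q=\frac{1}{24\tau^3}\int_0^s\sigma p_N^4\,ds .
\end{equation}

To verify this, we drop the index $N$ and insert
\[
c_m=j^{-1/4}e^{iTj\int\sigma ds}\,e^{iAm^2}f(y,s),\qquad A=\frac{p}{2jTb},
\]
into the exact equation
\begin{equation}
i\partial_sc_m=\frac{km^2}{2jT}c_m-\frac{\sigma T}{2}(Kc)_m .
\end{equation}
Note that $A=O(j^{-2/3})$ and $P\equiv2Am=O(j^{-1/6}|y|)$. Replace $\beta_m$ by $j$ and expand $f(y\pm j^{-1/2})$ to first order. Each step makes an error $O(T)$. After removing the prefactor of $f$, the term $(T/2)Kc$ becomes
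\begin{align}
&Tje^{iA}\big[f\cos P+ij^{-1/2}\partial_yf\,\sin P\big]\nonumber\\
&=\Big[Tj+\frac{ip}{2b}-\frac{p^2y^2}{2Tb^2}+\frac{p^4y^4}{24\tau^3b^4}\Big]f+\frac{ip}{b}y\,\partial_yf\nonumber\\
&\quad+O(j^{-1/3}).
\end{align}
For the $f$ of Eq.~\eqref{wkb}, every remainder carries a fixed polynomial in $y$ times a Gaussian. The terms of order $1/T$ cancel by Eq.~\eqref{bp}. What remains is
\begin{equation}
\partial_sf=-\frac{b'}{b}\Big(\frac12+y\partial_y\Big)f+\frac{i\sigma p^4y^4}{24\tau^3b^4}f ,
\end{equation}
which is solved by $f=\pi^{-1/4}b^{-1/2}e^{-u^2/2+iqu^4}$. The residual thus has norm $O(j^{-1/3})$, and Duhamel's formula proves the claim.

If $b(1)\ne\xi$, the mismatch of the widths alone keeps $F$ away from one. If $b(1)=\xi$, the overlap with the target is a Riemann sum with error $O[j^{-1/2}(1+|\chi|)]=O(j^{-1/6})$. With $\chi$ and $q$ taken at $s=1$,
\begin{equation}\label{Phi}
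F=\Big|\int\frac{du}{\sqrt\pi}\,e^{-u^2+i\chi u^2+iqu^4}\Big|^2+o(1).
\end{equation}
Without an echo, $p=b'$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\lim_{N\to\infty}q\ \ge\ q_0\equiv\frac{(1-\xi)^4}{24\tau^3}.
\end{equation}

The integral in Eq.~\eqref{Phi} has modulus less than one for $q\neq0$. We also use van der Corput's lemma~\cite{Stein}: if a real phase obeys $|\phi^{(n)}|\ge a$ on an interval, with $n\ge2$, then $|\int e^{i\phi}g|\le C_na^{-1/n}(\sup|g|+\int|g'|)$. With $n=4$ it shows that the integral is $O(q^{-1/4})$ uniformly in $\chi$. With $n=2$, applied on compact intervals, it shows that the integral vanishes as $|\chi|\to\infty$ at bounded $q$. Its supremum over all $\chi$ and all $q\ge q_0$ is therefore below one.

We conclude that \emph{every echo-free control of the form \eqref{class} with $b>0$ has $\limsup_{N\to\infty}F<1$}. For STA and its small corrections, this upper limit is $O(\tau^{3/2})$ as $\tau\to0$. A small correction can adjust the quadratic phase $\chi$, but it cannot change the quartic phase $q$.

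\subsection{Echo correction of the control function}\label{sec:single}

Equation~\eqref{chiq} shows that an echo can cancel $q$. Let $g(r)=10r^3-15r^4+6r^5$, and reduce the width in two equal steps,
\begin{equation}
b(s)=\begin{cases}1-\frac{1-\xi}{2}\,g(2s),&s\le\frac12,\\[2pt]
\frac{1+\xi}{2}-\frac{1-\xi}{2}\,g(2s-1),&s\ge\frac12 .\end{cases}
\end{equation}
Take $\sigma=1$ in the first step and $\sigma=-1$ in the second, and use
\begin{equation}\label{echoSTA}
\Lambda_e=\sigma\Big[b^{-4}-1-\frac{b''}{T^2b}\Big].
\end{equation}
At $t_f$ the couplings are set to $\Lambda_f$ and $+\Omega$. The curvature $b''$ is only twice that of a single ramp of the same shape.

Equation~\eqref{bp} holds with $k=-\sigma b''/b$ and $p=\sigma b'$. Since $|p|$ is the same in both steps,
\begin{equation}\label{cancel}
\int_0^1\sigma p^4\,ds=\int_0^1\sigma p^2\,ds=0 .
\end{equation}
Moreover $k_N-k=O(T^2)$, so $\chi=O(T)$ and $q\to0$ at $s=1$. By Eq.~\eqref{Phi}, \emph{the control \eqref{echoSTA} has $F\to1$ for every $\tau>0$}. The second identity in Eq.~\eqref{cancel} will account for its robustness.

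\subsection{Repeated echoes and velocity fields}\label{sec:fields}

To reach shorter times we repeat the echo rapidly. The averaging argument below is standard in time-optimal control with a fast input~\cite{KBG,AC}.

Let $\theta(t)=\int_0^tU\,dt$, and label the bond between $m$ and $m+1$ by $x=m+\frac12$. In the frame rotating with $e^{-i\theta J_z^2}$, the Hamiltonian has only the matrix elements
\begin{equation}\label{HI}
\langle m+1|H_I|m\rangle=-\tfrac12\Omega\beta_me^{2i\theta x}
\end{equation}
and their conjugates. Since $e^{2\pi ix}=-1$, spending equal times at $\theta=\vartheta$ and at $\theta=\pi-\vartheta$ averages $e^{2i\theta x}$ to $i\sin2\vartheta x$.

Now consider an odd function of the form
\begin{equation}\label{field}
v_x=\int\sin(2\vartheta x)\,d\nu(\vartheta),
\end{equation}
with $\nu$ a signed measure. We call $v$ a velocity field and $\int|d\nu|$ its cost. If the cost is at most one, distribute the time over these pairs according to $|\nu|$, with $\vartheta\to-\vartheta$ where $\nu$ is negative. Assign the unused time to $\vartheta=0$. The averaged dynamics is $\dot c=\Omega D_vc$, where
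\begin{equation}\label{D}
(D_vc)_m=\tfrac12\big[\beta_mv_{m+\frac12}c_{m+1}-\beta_{m-1}v_{m-\frac12}c_{m-1}\big].
\end{equation}
The matrix $D_v$ is real and antisymmetric, and it preserves evenness.

This dynamics can be realized to any accuracy without extra time, also when $v$ depends on time. Divide $[0,t_f]$ into cycles of length $h$. In each cycle, let $\theta$ follow the cycle average of the distribution just described. The true and averaged Hamiltonians then have the same integral over the cycle, and both have norm at most $\Omega j$. By the Dyson expansion, their propagators differ by at most $(\Omega jh)^2$ per cycle. The total error is at most
\begin{equation}\label{trotter}
(\Omega j)^2h\,t_f .
\end{equation}

The propagator of $H_I$ depends continuously on $\theta$ in the $L^1$ norm. We may therefore take $\theta$ smooth, with $|\theta|\le\pi$ and $\theta(0)=\theta(t_f)=0$, and such that $U=\dot\theta$ has the required initial and final values. As $\theta$ matters only modulo $2\pi$, we may instead choose it nondecreasing, so that $U\ge0$ throughout.

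Rescaling time gives the rule used below: \emph{a flow $\partial_sc=D_{v(s)}c$ whose field has cost at most $n(s)$ can be realized to any accuracy with $T=\int n(s)\,ds$.}

We need two fields. The first selects the bonds $\pm x_0$. For half-integers $x,x_0>0$,
\begin{equation}\label{selector}
\delta_{x,x_0}=\frac4\pi\int_0^{\pi/2}\sin(2\vartheta x_0)\sin(2\vartheta x)\,d\vartheta ,
\end{equation}
which has cost $4/\pi$. The second is the triangle wave
\begin{equation}\label{triangle}
\Delta_R(x)=\frac{8R}{\pi^2}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}\sin\frac{(2l+1)\pi x}{2R}.
\end{equation}
It equals $x$ for $|x|\le R$ and has slope $\pm1$ everywhere. Its cost is exactly $R$, its maximum value. This property is familiar from the proof of Bernstein's inequality~\cite{Boas}, and it is the reason that the speed limit can be attained.

\section{Results and discussion}\label{sec:results}

\subsection{Target-state fidelity at any particle number}\label{sec:sweep}

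\emph{For every even $N$, every $\Lambda_f>0$, and every $0<t_f\le t_R$, there is a smooth control $U(t)$ with}
\begin{equation}\label{allN}
1-F\le4\exp\Big[-\frac N2\sin^2\Big(\frac{\pi t_f}{2t_R}\Big)\Big].
\end{equation}
\emph{For $t_f=t_R$, the infidelity can be made arbitrarily small.}

The protocol adjusts one level at a time, in the manner of Law and Eberly~\cite{LE}. We describe it for any initial ground state $c^{\Lambda'}$ with $\Lambda'<\Lambda_f$. Fix an integer $R\le j$. Restrict the initial and target states to $|m|\le R$ and normalize them. Let $a_m$ and $\tilde a_m$ be their amplitudes in the even basis, which consists of $|0\rangle$ and $(|m\rangle+|{-m}\rangle)/\sqrt2$. By Eq.~\eqref{mono},
\begin{equation}\label{dominate}
\sum_{n>m}a_n^2\ge\sum_{n>m}\tilde a_n^2\qquad\text{for all }m\ge0 .
\end{equation}

The field \eqref{selector} with $x_0=m+\frac12$ rotates the even levels $m$ and $m+1$ into each other. The rate is $\beta_m/2$, or $\beta_0/\sqrt2$ for $m=0$. Apply it for $m=R-1,R-2,\dots,0$ in turn, each time until level $m+1$ has amplitude $\tilde a_{m+1}$.

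Before step $m$, level $m+1$ has a nonnegative amplitude and the population $\sum_{n>m}a_n^2-\sum_{n>m+1}\tilde a_n^2$. By Eq.~\eqref{dominate} this is at least $\tilde a_{m+1}^2$. A rotation by at most $\pi/2$ therefore suffices, and it leaves the amplitude of level $m$ nonnegative. The step contributes at most $(4/\pi)(\pi/2)/(\beta_m/2)=4/\beta_m$ to $T$. By convexity,
\begin{equation}\label{sweeptime}
T\le\sum_{m=0}^{R-1}\frac4{\beta_m}\le4\arcsin\frac{R}{j+\frac12}.
\end{equation}

The sweep maps $a$ exactly to $\tilde a$ and leaves the positive amplitudes with $|m|>R$ untouched. Since $Q_{\Lambda_f}\le Q_{\Lambda'}$, the final overlap with the target is at least $1-Q_{\Lambda'}(R)$. The squared norm error and the infidelity are thus both at most $2Q_{\Lambda'}(R)$.

For $\Lambda'=0$, Hoeffding's inequality for the binomial distribution~\cite{Hoeffding} gives $Q_0(R)\le2e^{-(R+1)^2/j}$. Choose $R=\lfloor(j+\frac12)\sin(\Omega t_f/4)\rfloor$, and fill any remaining time with $v=0$. This yields Eq.~\eqref{allN} as a strict inequality, which leaves room for the error \eqref{trotter} and for smoothing. For $t_f=t_R$ we have $R=j$, and there is no tail.

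At the duration $t_f=0.05\,t_R$ highlighted in Ref.~\cite{OSR}, Eq.~\eqref{allN} gives $1-F\le4e^{-0.00307N}$. For $N=10^4$ this is below $2\times10^{-13}$, for every target.

\subsection{Minimal preparation time}\label{sec:qsl}

Let $T_*$ be the infimum of the values of $\Omega t_f$ for which some control $U(t)$ achieves $1-F\le\epsilon$, and let $L=\ln(1/\epsilon)$. \emph{Suppose that $N\to\infty$ through even values and that $L\to\infty$ with $L=o(N^{1/5})$. Then, for fixed $\Lambda_f>0$,}
\begin{equation}\label{main}
T_*=[1+o(1)]\,(1-\xi)\sqrt{\frac{2\ln(1/\epsilon)}{N}} .
\end{equation}
\emph{If instead $\Lambda_f\to\infty$, at any rate, the same formula holds with $\xi=0$.}

The second case includes the most strongly squeezed ground states, up to the Dicke state $|m=0\rangle$. Equation~\eqref{main} has a simple reading. The edge of the distribution, defined by tail weight $\epsilon$, must move from $m\simeq\sqrt{jL}$ to $m\simeq\xi\sqrt{jL}$, and its speed is at most $\Omega j$.

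\subsubsection{No control is faster}

We use exponential weights, following Combes and Thomas~\cite{CT}. Let $E=e^{\lambda|J_z|}$ with $\lambda>0$, and let $W$ be the propagator of an arbitrary control. Conjugation by $E$ leaves the interaction term unchanged. The anti-Hermitian part of $EJ_xE^{-1}$ is tridiagonal, with off-diagonal entries of modulus $\frac12\beta_m\sinh\lambda$. It is unitarily equivalent to $iJ_x\sinh\lambda$ and has norm $j\sinh\lambda$. Gr\"onwall's inequality gives $\|EW^\dagger E^{-1}\|\le e^{Tj\sinh\lambda}$.

Let $\Pi_R$ project onto $|m|>R$, and let $\psi$ be the final state. If $1-F\le\epsilon$, then $\|\Pi_{R_0}\psi\|\le\sqrt{Q_{\Lambda_f}(R_0)}+\sqrt\epsilon$. Split $\psi$ with $\Pi_{R_0}$ in the identity $\sqrt{Q_0(R_1)}=\|\Pi_{R_1}W^\dagger\psi\|$. For all $R_0<R_1$ and all $N$, we obtain
\begin{equation}\label{cone}
\sqrt{Q_0(R_1)}\le\sqrt{Q_{\Lambda_f}(R_0)}+\sqrt\epsilon+e^{Tj\sinh\lambda-\lambda(R_1-R_0)} .
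\end{equation}

Fix a small $\eta>0$, and take $R_1=(1-\eta)\sqrt{jL}$ and $R_0=(1+\eta)\xi\sqrt{jL}$. By Eq.~\eqref{tail}, $Q_0(R_1)\gg\epsilon\gg Q_{\Lambda_f}(R_0)$. The last term of Eq.~\eqref{cone} must then exceed $\sqrt\epsilon$ for large $N$, so that
\begin{equation}
Tj\sinh\lambda\ge\lambda(R_1-R_0)-L/2 .
\end{equation}
Choosing $\lambda=(L/j)^{1/4}$ and then letting $\eta\to0$ gives $T_*\ge[1-o(1)](1-\xi)\sqrt{L/j}$.

\subsubsection{A control that attains the limit}

We prescribe a path of states and then find a cheap velocity field that follows it. For $0\le s\le1$, let $c(s)$ be the unit vector with
\begin{equation}\label{path}
c_m(s)\propto(c^0_m)^{1-s}(c^{\Lambda_f}_m)^s\qquad(|m|\le M)
\end{equation}
and zero amplitudes beyond $M$. Below the cutoff it satisfies Eqs.~\eqref{ratio} and \eqref{gauss} with $\omega_s=1+s(\xi^{-2}-1)$. All terms caused by the cutoff are bounded by a power of $j$ times $e^{-j^{1/3}/3}$. Since $L=o(j^{1/5})$, they are negligible in every estimate below, and we omit them.

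Insert Eqs.~\eqref{beta} and \eqref{ratio} into Eq.~\eqref{D}, with the linear field $\ell_x=x$. This gives
\begin{equation}\label{Dlin}
(D_\ell c)_m=\frac j2\Big\{1-2\omega_sy^2+O\Big[\frac{(1+|y|)^5}{j}\Big]\Big\}c_m .
\end{equation}
By Eq.~\eqref{gauss}, $\partial_s\ln c_m$ equals $-\omega_s'y^2/2$ plus a constant, with an error of the same order $(1+|y|)^5/j$. The terms in $y^2$ therefore cancel in
\begin{equation}
r=\partial_sc-\kappa D_\ell c,\qquad\kappa=\frac{\omega_s'}{2j\omega_s}.
\end{equation}
Normalization and the antisymmetry of $D_\ell$ imply $\sum_mc_mr_m=0$, which forces the remaining constant to be $O(1/j)$. Hence
\begin{equation}\label{res}
|r_m|\le C(1+|y|)^5c_m/j .
\end{equation}

Set $Y^2=L+3\ln L$ and $R=\lceil Y\sqrt{j/\omega_s}\,\rceil$. The protocol is defined by the field
\begin{equation}\label{optimal}
v=\kappa\Delta_R+\tilde v .
\end{equation}
Here $\tilde v$ is odd, vanishes for $|x|>R$, and for $0\le m<R$ is given by
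\begin{equation}\label{corr}
\tilde v_{m+\frac12}=-\frac{2}{\beta_mc_mc_{m+1}}\sum_{n>m}c_nr_n .
\end{equation}
Substitution into Eq.~\eqref{D} gives $(D_{\tilde v}c)_m=r_m$ for $|m|<R$. The equation $\partial_sc=D_vc$ thus holds exactly on these sites.

\emph{Duration.} Equations~\eqref{gauss} and \eqref{res} give $|\tilde v_{m+1/2}|\le C(1+y)^5j^{-3/2}$. Building $\tilde v$ from the selectors \eqref{selector} costs $(4/\pi)\sum_{x>0}|\tilde v_x|=O(Y^6/j)$. The triangle wave costs $\kappa R$. Therefore
\begin{align}
T&=\int_0^1\frac{Y\omega_s'\,ds}{2\sqrt j\,\omega_s^{3/2}}+O\Big(\frac{Y^6}{j}\Big)\nonumber\\
&=(1-\xi)\frac{Y}{\sqrt j}+O\Big(\frac{Y^6}{j}\Big).
\end{align}
The remainder is of lower order because $L=o(j^{1/5})$.

\emph{Error.} The residual $\partial_sc-D_vc$ is confined to $|m|\ge R$. There each of its three parts is at most $C(1+y^2)c_m$:
\begin{itemize}
\item For $\partial_sc$, this follows from Eqs.~\eqref{Dlin} and \eqref{res}.
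\item For $\kappa D_{\Delta_R}c$, use $|\Delta_R(x+1)-\Delta_R(x)|\le1$ and $|\Delta_R(x)|\le|x|$, together with $|\beta_mc_{m+1}-\beta_{m-1}c_{m-1}|\le C(1+|m|)c_m$ from Eq.~\eqref{ratio}.
\item The correction $\tilde v$ contributes only at $|m|=R$, where it gives $O(Y^5j^{-1/2})c_R$.
\end{itemize}
Summing the Gaussian tail, the residual has norm $O(Y^2e^{-Y^2/2})=O(\sqrt{\epsilon/L})$. By Duhamel's formula, the final state is within $o(\sqrt\epsilon)$ of the target. Taking the cycles short enough proves Eq.~\eqref{main} for fixed $\Lambda_f$.

Finally, let $\Lambda_f\to\infty$. Fix $\Lambda'$ and put $\xi'=(1+\Lambda')^{-1/4}$. Since eventually $Q_{\Lambda_f}\le Q_{\Lambda'}$, the lower bound holds with prefactor $1-\xi'$. For the upper bound, first prepare $c^{\Lambda'}$ as above. Then apply the sweep of Sec.~\ref{sec:sweep} with $R=\lceil2\xi'\sqrt{jL}\,\rceil$, whose error is $o(\sqrt\epsilon)$ by Eq.~\eqref{tail}. By Eq.~\eqref{sweeptime}, the total prefactor is at most $1+7\xi'$. Letting $\Lambda'\to\infty$ completes the derivation.

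\subsection{Stability of the control schemes}\label{sec:stability}

We consider the amplitude error $U\to(1+\delta)U$ and the sensitivity $S_m=|\partial_\delta F|_{\delta=0}$ of Ref.~\cite{OSR}. For the controls of Sec.~\ref{sec:fields} with $|\theta|\le\pi$, Eq.~\eqref{HI} and $\beta_m|x|\le(j+\frac12)^2/2$ give $\|\partial_\delta H_I\|\le\pi\Omega(j+\frac12)^2$. Also $|\partial_\delta F|\le2\sqrt{1-F}\,\|\partial_\delta\psi\|$. Hence
\begin{equation}\label{Sm}
S_m\le\frac\pi2\,T(N+1)^2\sqrt{1-F},
\end{equation}
whatever the cycle length. By Eq.~\eqref{allN}, $S_m$ is exponentially small in $N$ at fixed $t_f$.

A small derivative does not by itself imply a wide tolerance, so we also consider finite errors. We now assume that the echoes are produced by phase jumps of the Rabi field and are unaffected by $\delta$.

Consider first the STA and single-echo controls, with $\delta\to0$ as $N\to\infty$. Let $b_\delta$ and $p_\delta$ solve Eq.~\eqref{bp} with $(1+\delta)k$. Then $(bp_\delta-b_\delta p)'=-\delta\,kbb_\delta$. Since $p(1)=0$, integration by parts gives $\int kb^2ds=\int\sigma p^2ds$. The final quadratic phase is therefore
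\begin{equation}\label{chidelta}
\chi=-\frac{\delta}{2T}\int_0^1\sigma p^2\,ds+O(\delta^2/T)+O(T).
\end{equation}
For STA the integral is at least $(1-\xi)^2$, so Eq.~\eqref{Phi} gives $F\to0$ when $T\ll|\delta|\ll1$. The same identity with $k_N$ shows that a small correction can shift this window of width $O(T)$ but cannot widen it. For the single echo, the integral vanishes by Eq.~\eqref{cancel}. Thus $F\to1$ whenever $\delta=o(\sqrt T)=o(N^{-1/6})$.

Consider next the time-optimal field \eqref{optimal} at fixed $\Lambda_f$, in the limit of short cycles. We omit $\tilde v$, which by Eq.~\eqref{res} adds only $O(1/j)$ to the norm error. Each pair of settings is now $(\vartheta,\Omega)$ and $(-\vartheta,-\Omega)$. The amplitude error rescales $\vartheta$ and turns the field into
\begin{equation}
\kappa\Delta_R[(1+\delta)x]=(1+\delta)\kappa\,\Delta_{R/(1+\delta)}(x).
\end{equation}
This is the field for a Gaussian path with parameter $\omega_s^{1+\delta}$, with a window that still contains a diverging number of standard deviations. The estimates of Sec.~\ref{sec:qsl}, applied to that path, give a vanishing residual. Taking the overlap of the two final Gaussians, we find for every fixed $|\delta|<1$
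\begin{equation}\label{sech}
F\to\operatorname{sech}\big[\delta\ln(1/\xi)\big].
\end{equation}
The tolerance no longer shrinks with $N$. For $\Lambda_f=50$, a $10\%$ amplitude error leaves $F\to0.995$.

\subsection{Comparison with other control schemes}

Table~\ref{tab} collects the results. Reference~\cite{OSR} suggested, by analogy with atom transport, that eSTA might operate near the quantum speed limit. For large $N$ and unrestricted $U(t)$, small corrections to STA do not. At $T=\tau j^{-1/3}$ their infidelity stays finite, while Eq.~\eqref{allN} gives at most $4\exp\{-[1+o(1)]\tau^2j^{1/3}/16\}$ for the same Hamiltonian, target, and duration.

\begin{table}[t]
\caption{\label{tab}Large-$N$ performance at fixed $\Lambda_f$. The last column is the tolerated amplitude error when the echoes are Rabi phase jumps.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & $\Omega t_f$ & $1-F$ & $|\delta|$\\ \hline
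STA, small corrections & $\tau j^{-1/3}$ & $\not\to0$ & $O(N^{-1/3})$\\
Single echo & $\tau j^{-1/3}$ & $\to0$ & $o(N^{-1/6})$\\
Time-optimal & $(1-\xi)\sqrt{L/j}$ & $\le e^{-L}$ & Eq.~\eqref{sech}
\end{tabular}
\end{ruledtabular}
\end{table}

The derivation of Eq.~\eqref{cone} also allows an arbitrary detuning and a Rabi field of arbitrary phase and amplitude, with $T$ replaced by $\int|\Omega|\,dt$. Equation~\eqref{main} is therefore also the minimal total Rabi pulse area for this task. No sequence of twisting and rotation pulses, such as those of Ref.~\cite{Carrasco22}, can use less.

Several ingredients have precedents. Speed limits for macroscopic transport~\cite{Hamazaki,VuSaito} already imply a lower bound of order $N^{-1/2}$, without the dependence on $\epsilon$ found here. General bounds on control times appear in Refs.~\cite{AC,CM}. The spanning-tree bound quoted in Ref.~\cite{CM} is close in spirit to our sweep, but it assumes a rationally independent control spectrum, which $J_z^2$ lacks. Velocity fields have been used to design STA~\cite{PJ}, and they have been generated by fast phase imprinting in the continuum~\cite{BP}. Pulse sequences are known to convert one-axis into two-axis twisting~\cite{Liu}, whose generator is our $D_\ell$ up to a constant factor. Quadratic phases have served as lenses in photonic Fock space~\cite{Li}, and a composite trap sequence has been used to cancel quartic errors in optical tweezers~\cite{Sagi}. To our knowledge, the obstruction \eqref{jensen}, the double cancellation \eqref{cancel}, and the bounds \eqref{allN} and \eqref{main} are new.

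Our results have three limitations. First, we make no numerical comparison at $N=10$ or $100$. At $t_f=0.05\,t_R$ the bound \eqref{allN} is informative only for $N\gtrsim450$, and the other fidelity results are asymptotic. Second, the repeated-echo protocols need large and rapidly varying $U(t)$. Equation~\eqref{trotter} guarantees infidelity $\epsilon$ for cycles of length $h\sim\sqrt\epsilon/(\Omega^2j^2t_f)$, which we have not tried to optimize. Where the interaction strength is the scarce resource, as in twist-and-turn experiments~\cite{Muessel}, the optimization problem is a different one. The single echo, implemented by Rabi phase jumps, needs interactions only of the same order as STA. Third, we have not treated timing errors, phase noise, or atom loss.

\section{Summary and conclusions}\label{sec:summary}

We have determined the minimal time for preparing the spin-squeezed ground states of an internal BJJ with an unrestricted time-dependent interaction. It is asymptotically $\Omega t_f=(1-\xi)\sqrt{2\ln(1/\epsilon)/N}$, and it is attained by echoes that synthesize a triangular velocity field in Fock space. At fixed duration, the infidelity and the amplitude sensitivity can both be made exponentially small in $N$.

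STA and its small corrections already lose fidelity at durations of order $N^{-1/3}$, because of a quartic phase of definite sign. One sign reversal at mid-time cancels this phase and the leading amplitude error, which makes it the natural scheme to test first. The optimal time under simultaneous bounds on the interaction strength and its bandwidth remains open.

\end{document}
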